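\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumptions}[theorem]{Global Assumptions}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf e}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[FitzHugh-Nagumo pulses up to the exit time]{Multiscale analysis up to the exit time for FitzHugh-Nagumo pulses driven by additive white noise}
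\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fast pulse of the FitzHugh-Nagumo equations on the real line under additive noise of small amplitude $\sigma$. The spatial covariance is an arbitrary bounded operator, so space-time white noise is included. Eichinger, Gnann, and Kuehn proved a multiscale expansion around the pulse for smooth trace-class noise on fixed time intervals. We prove such an expansion in a space-time region of size $e^{c/\sigma^2}$, with a remainder of order $\sigma^2$ up to a logarithmic factor. For translation-invariant noise, we approximate the position of the pulse by a Brownian motion with a corrected velocity during this whole time, and we determine the exact exponential rate of the exit time from a small tube around the pulse. For trace-class noise, the leading-order phase converges instead of diffusing. In this case the original expansion holds unchanged for exponentially long times, and we find the exact logarithmic asymptotics of the stopping time used in that work.
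\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{The stochastic FitzHugh-Nagumo equations}
This paper concerns the system
\begin{subequations}\label{sfhn}
\begin{align}
\dd\tilde u&=\big(\nu\partial_x^2\tilde u+f(\tilde u)-\tilde v\big)\dd t+\sigma\,\dd W,\\
\dd\tilde v&=\eps(\tilde u-\gamma\tilde v)\,\dd t
\end{align}
\end{subequations}
for $\tilde X=(\tilde u,\tilde v)$ on $(t,x)\in\R_+\times\R$. Here $\nu,\eps,\gamma>0$ are fixed, $\sigma>0$ is small, and the standard reaction term is $f(u)=u(1-u)(u-a_0)$ with $0<a_0<\frac12$. The noise is $W=\sqrt Q\,W_U$, where $W_U$ is a cylindrical Wiener process on $L^2(\R)$ and $Q$ is a bounded nonnegative symmetric operator. The choice $Q=\mathrm{id}$ gives space-time white noise. For $\sigma=0$ and small $\eps,\gamma$, the system has an orbitally stable fast pulse $\hat X(x+st)$, $\hat X=(\hat u,\hat v)$ \cite{Jones,Yanagida}.

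Eichinger, Gnann, and Kuehn \cite[Theorems 3.3 and 3.4]{EGK} treated the case where $\sqrt Q$ is Hilbert-Schmidt from $L^2$ to $H^1$. They constructed Gaussian processes $\varphi_0^\infty$ and $X_0^\infty$ such that, for fixed $T$ and $q<\frac12$,
\begin{equation}\label{egk}
\sup_{t\le T}\nm{\tilde X(t)-\hat X(\cdot+st+\sigma\varphi_0^\infty(t))-\sigma X_0^\infty(t)}_{H^1}\le C_T\sigma^{2-2q}
\end{equation}
with probability at least $1-C_T\sigma^{2q}$. In \cite[\S5]{EGK} they propose to treat cylindrical noise and to find optimal estimates for the stopping times at which the analysis breaks down. We address both problems.
\begin{itemize}
\item For every bounded $Q$, an expansion of this type holds for $t+|x|\le e^{c/\sigma^2}$, with Gaussian tail bounds (Theorem~\ref{th:multi}).
\item For translation-invariant $Q$, the position of the pulse obeys an invariance principle on every diverging time scale up to $e^{c/\sigma^2}$ (Theorem~\ref{th:velocity}). The exit time $\tau_\delta$ from a small tube satisfies $\sigma^2\log\tau_\delta\to V(\delta)$, where $V$ is given by a control problem (Theorem~\ref{th:exit}).
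\item For trace-class $Q$, \eqref{egk} holds for all $q\in(0,1)$ and $T=\exp(\sigma^{-2q})$, with a constant independent of $T$ and failure probability $O(\exp(-\sigma^{-2q}))$. We also obtain the exact logarithmic asymptotics of the stopping time of \cite{EGK} (Theorem~\ref{th:trace}).
\end{itemize}

\subsection{Traveling waves under noise}
Orbital stability for exponentially long times was proved by Hamster and Hupkes \cite{HHexp}, MacLaurin \cite{MacLaurin}, and van Winden \cite{vW}. The last work allows $C_0$-semigroups, Banach spaces, and rough noise. These results give lower bounds on exit times. They require the noise to take values, possibly after smoothing, in a space of decaying functions. This permits homogeneous multiplicative noise that vanishes at the rest state, but it excludes homogeneous additive noise on the line.

For multiplicative noise, Hamster and Hupkes \cite{HHinv} derived the second-order velocity correction, and \eqref{s2} below is the additive counterpart of their formula. Van den Bosch, Hamster, and Hupkes \cite{BHH} justified such expansions for conditional expectations, and Kuehn and van Winden \cite{KvW} used a phase reduction to prove synchronization. On periodic domains, where white noise is allowed, Adams and MacLaurin \cite{AM} proved a law of large numbers for the phase on exponential time scales, extending \cite{GPS}. Brownian limits for fronts in scalar equations with white noise, on time scales polynomial in $\sigma^{-1}$, go back to Brassesco, De Masi, and Presutti \cite{BDP} and Funaki \cite{Funaki}; see \cite{EFHP} for a recent result with Wright-Fisher noise. Exit problems are treated in \cite{FW} for diffusions, in \cite{SS} for equilibria of reaction-diffusion systems, and in \cite{BG} for solitons.

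We know of no earlier stability result for the pulse of \eqref{sfhn} with homogeneous additive noise on $\R$. Nor do we know of an invariance principle on exponential time scales, or of matching exponential bounds on the exit time, for this pulse.

\subsection{An approach for non-decaying noise}
We track the pulse by the relaxation method of Kr\"uger and Stannat \cite{KS}, in the form used in \cite{EGK}; see \cite{SaefStannat} for a pathwise version. There are two new difficulties.

First, the stochastic convolution of white noise is unbounded in $x$, so no global norm of the perturbation is small. We cut off the nonlinear terms and estimate the modified system pointwise. It differs from \eqref{sfhn} only at exponentially large distances. Since $f'$ is bounded above, errors travel at essentially finite speed and do not reach the pulse in time. A localization of this kind appears for scalar equations in \cite{BDP}.

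Second, on exponential time scales an error of any fixed order in $\sigma$ in the velocity dominates the Brownian fluctuations. An expansion is therefore not enough, and we need loss of memory. We compare solutions that see the same noise, each in its own moving frame. This costs a derivative, which the second component cannot regain because it does not diffuse. We close the estimate in a seminorm that contains only the first component and two spatial averages.

\subsection{Outline}
The setting and the auxiliary results are in \S\ref{sec:setting}. The main results are stated in \S\ref{sec:main} and proved in \S\ref{sec:proofs}. Open questions are listed in \S\ref{sec:conclusions}, and Appendix~\ref{sec:app} contains the proofs of the auxiliary results.

\section{Setting and auxiliary results}\label{sec:setting}
We work on a filtered probability space $(\Omega,\cF,(\cF_t)_{t\ge0},\PP)$ satisfying the usual conditions. We write $\ip\cdot\cdot$ for the unweighted $L^2$ pairing, $\partial$ for the spatial derivative, $\cT_aF=F(\cdot+a)$, $F=F_1\ee_1+F_2\ee_2$, and $\mu=\eps\gamma$. For a small $\beta>0$, fixed in Proposition~\ref{prop:linear}, put
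\[
\nm F_y:=\sup_{x\in\R}e^{-\beta|x-y|}|F(x)|,\qquad y\in\R .
\]
The linearizations at the rest state and at the pulse are
\[
A=\begin{pmatrix}\nu\partial^2+f'(0)&-1\\ \eps&-\mu\end{pmatrix},\qquad
\cL F=AF+bF_1\ee_1-s\partial F,\qquad b:=f'(\hat u)-f'(0).
\]

\begin{assumptions}\label{ass}
\begin{enumerate}[(a)]
\item $f\in C^3(\R)$, $f(0)=0>f'(0)$, $\sup f'<\infty$, and $|f'(u)|\le C(1+u^2)$.
\item For $\sigma=0$ there is a pulse $\hat X(x+st)$ with $s\neq0$, and $\hat X$ and its first three derivatives decay exponentially.
\item $\cL$ generates a $C_0$-semigroup $P_t$ on $L^2(\R;\R^2)$, and $0$ is an isolated, algebraically simple eigenvalue with eigenfunction $\hat X'$ and Riesz projection $\Pi^0$. With $\Pi=\mathrm{id}-\Pi^0$, the operator norm of $P_t\Pi$ decays exponentially.
\end{enumerate}
\end{assumptions}
These properties hold for the fast pulse in the setting of \cite{EGK}; part (c) is \cite[Proposition 2.8]{EGK}, see also \cite{GLS}. The cubic needs no cut-off.

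We have $\Pi^0F=\ip\psi F\hat X'$, where $\cL^*\psi=0$ and $\ip\psi{\hat X'}=1$. As an $L^2$ solution of an asymptotically hyperbolic linear ODE, $\psi$ decays exponentially together with its first three derivatives (cf.\ \cite{Sandstede}). Let $\beta_0>0$ be a common decay rate for $\hat X$, $\psi$, and these derivatives.

We fix a relaxation parameter $m>0$. The initial datum is $\tilde X(0)=\hat X+\sigma X^{(0)}$, with $X^{(0)}$ deterministic, bounded, and continuous. Constants may depend on $\nu,\eps,\gamma,f,Q,m,\beta$ and on an upper bound for the relevant norm of $X^{(0)}$. Unless indicated, they do not depend on $\sigma$, time, position, or the parameter $\lambda$ below.

We use two facts about a centered Gaussian element $\mathcal G$ of a separable Banach space \cite{Bogachev}. \emph{Borell's inequality} states that $\PP[\nm{\mathcal G}\ge\E\nm{\mathcal G}+z]\le e^{-z^2/(2w^2)}$, where $w^2$ is the supremum of the variances of functionals of norm one. \emph{Schilder's theorem} states that $\sigma\mathcal G$ satisfies a large deviation principle with speed $\sigma^{-2}$, whose rate function is half the squared Cameron-Martin norm.

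\subsection{Existence and uniqueness of solutions}
Let $G$ be the Gaussian field given by
\[
\dd G=A_0G\,\dd t+\ee_1\dd W,\qquad G(0)=0,\qquad A_0:=\begin{pmatrix}\nu\partial^2-\mu&0\\ \eps&-\mu\end{pmatrix}.
\]
Note that $A-A_0$ is a constant matrix whose second row vanishes. For $\lambda\ge1$ put
\[
\Lambda(t,x):=\lambda^2+\log(2+t+|x|).
\]

\begin{lemma}\label{lem:gauss}
The fields $G$ and $\partial G_2$ have continuous versions. On each unit square in $\R_+\times\R$, the supremum of $|G|+|\partial G_2|$ exceeds $C\lambda$ with probability at most $e^{-\lambda^2}$. For a suitable constant $C_G$, the events
\[
E_\lambda:=\big\{|G|+|\partial G_2|\le C_G\Lambda^{1/2}\text{ on }\R_+\times\R\big\}
\]
satisfy $\PP[E_\lambda]\ge1-e^{-\lambda^2}$.
\end{lemma}

By a \emph{solution} of \eqref{sfhn} we mean a continuous adapted field $\tilde X$, of at most polynomial growth in $x$ locally uniformly in $t$, such that $\tilde X-\sigma G$ solves the corresponding random PDE in the mild sense. The following result is of a classical type, cf.\ \cite{Iwata}.

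\begin{proposition}\label{prop:exist}
There is a unique solution of \eqref{sfhn}, and it grows sublinearly in $x$. If $\tilde X'$ solves \eqref{sfhn} with the same noise and an additional drift $\cR$ of polynomial growth, then for all $y$
\begin{equation}\label{compare}
\nm{\tilde X(t)-\tilde X'(t)}_y\le Ce^{Ct}\Big(\nm{\tilde X(0)-\tilde X'(0)}_y+\int_0^t\nm{\cR(t')}_y\,\dd t'\Big).
\end{equation}
\end{proposition}

Under the hypotheses of \eqref{egk}, the solution of \cite{EGK} is a mild solution with continuous paths in $H^1$, so it coincides with this one. The phase of \cite{KS,EGK} solves the random ODE
\begin{equation}\label{phim}
\dot\varphi^m=m\ip{\cT_{st+\varphi^m}\psi}{\tilde X-\cT_{st+\varphi^m}\hat X},\qquad\varphi^m(0)=0 .
\end{equation}
The right-hand side is locally Lipschitz and sublinear in $\varphi^m$, so $\varphi^m$ exists for all times.

\subsection{Linearization around the traveling wave}
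Put $\cL_m:=\cL-m\Pi^0$, so that $e^{t\cL_m}=P_t\Pi+e^{-mt}\Pi^0$, and
\[
M_aF:=(\cT_ab)F_1\ee_1-m\ip{\cT_a\psi}F\,\cT_a\hat X' .
\]
The operators $M_a$ and $\partial_aM_a$ are bounded in $L^2$ and in $\nm\cdot_y$, uniformly in $a$ and $y$, if $\beta<\beta_0$. For a $C^1$ path $\Gamma$, let $U_\Gamma(t,t')$ be the evolution family of $A+M_{\Gamma(t)}$. In the moving frame it becomes
\[
\bar U_\Gamma(t,t'):=\cT_{-\Gamma(t)}U_\Gamma(t,t')\cT_{\Gamma(t')},
\]
which is generated by $\cL_m-(\dot\Gamma-s)\partial$. For $\Gamma(t)=st$ we have $\bar U_\Gamma(t,t')=e^{(t-t')\cL_m}$.

\begin{proposition}\label{prop:linear}
There are $\delta_*\in(0,|s|/2]$ and $\vartheta>0$ such that the following holds for every sufficiently small $\beta>0$. Call $\Gamma$ \emph{admissible} if $|\dot\Gamma-s|\le\delta_*$. Let $U$ be $U_\Gamma(t,t')$ or $\bar U_\Gamma(t,t')$ with $\Gamma$ admissible and $r=t-t'>0$, and let $\nm\cdot$ be the $L^2$ norm or one of the norms $\nm\cdot_y$. Then, with $k(r):=(1+r^{-1/2})e^{-2\vartheta r}$,
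\begin{subequations}\label{lin}
\begin{align}
\nm{UF}+\nm{U\partial F-\partial UF}&\le Ce^{-2\vartheta r}\nm F,\label{lin_a}\\
\nm{\partial(UF)_1}&\le Ck(r)\nm F,\label{lin_b}\\
\nm{\partial(UF)_2}&\le Ce^{-2\vartheta r}\big(\nm F+\nm{\partial F_2}\big),\label{lin_c}\\
\nm{U(\phi\ee_1)}_{L^\infty}&\le C(1+r^{-1/4})e^{-2\vartheta r}\nm\phi_{L^2}.\label{lin_d}
\end{align}
\end{subequations}
\end{proposition}
From now on such a $\beta\le\beta_0/8$ is fixed.

\section{Main results}\label{sec:main}
\subsection{Multiscale analysis on exponentially long time scales}
Given an adapted admissible path $\Gamma$, let $\dd\bar W:=\cT_{-\Gamma(t)}\dd W$ be the noise in its frame. Define
\begin{subequations}\label{linear_objects}
\begin{align}
\varphi_0(t)&:=\ip\psi{X^{(0)}}+\int_0^t\ip{\psi_1}{\dd\bar W},\\
Y_0^m(t)&:=e^{t\cL_m}X^{(0)}+\int_0^te^{(t-t')\cL_m}\ee_1\dd\bar W(t'),\\
Y_0^\infty(t)&:=\Pi Y_0^m(t)=P_t\Pi X^{(0)}+\int_0^tP_{t-t'}\Pi\ee_1\dd\bar W(t').
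\end{align}
\end{subequations}
The integrals exist pointwise in space by \eqref{lin_d}. For $\Gamma(t)=st$, the processes $\varphi_0$ and $\cT_{st}Y_0^\infty$ are the processes $\varphi_0^\infty$ and $X_0^\infty$ of \cite{EGK}. If $Q$ commutes with translations, then by L\'evy's characterization $\bar W$ is an $(\cF_t)$-Wiener process with covariance $Q$. In that case the processes \eqref{linear_objects} are Gaussian, with a law that does not depend on $\Gamma$.

\begin{theorem}\label{th:multi}
Let $Q$ be any bounded covariance and suppose that $\partial X_2^{(0)}$ is bounded. There are $c,\sigma_0,C>0$ and, for each $\sigma\le\sigma_0$, an adapted admissible path $\Gamma$ and a continuous adapted process $\Gamma^\infty$ with the following properties. Put $T_\sigma:=e^{c/\sigma^2}$. For every $\lambda\ge1$, with probability at least $1-e^{-\lambda^2}$, the following hold simultaneously for all $(t,x)$ with $\Lambda(t,x)\le c\sigma^{-2}$.
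\begin{enumerate}[(a)]
\item The solution has the expansion
\[
\big|\tilde X(t,x)-\hat X(x+\Gamma^\infty(t))-\sigma Y_0^\infty(t,x+\Gamma(t))\big|\le C\sigma^2\Lambda(t,x),
\]
and $|Y_0^\infty(t,x+\Gamma(t))|\le C\Lambda(t,x)^{1/2}$.
\item The frame $\Gamma$ and the position $\Gamma^\infty$ satisfy
\begin{gather*}
|\Gamma(t)-st-\varphi^m(t)|\le e^{-T_\sigma},\qquad|\Gamma^\infty(t)-\Gamma(t)|\le C\sigma\Lambda(t,0)^{1/2},\\
|\Gamma^\infty(t)-st-\sigma\varphi_0(t)|\le C\sigma^2t\,\Lambda(t,0).
\end{gather*}
\end{enumerate}
\end{theorem}

\subsection{Correction of the wave velocity}
For translation-invariant noise, the last error in Theorem~\ref{th:multi}\,(b) is mostly a deterministic change of velocity.

\begin{theorem}\label{th:velocity}
In the situation of Theorem~\ref{th:multi}, suppose that $Q\ne0$ commutes with translations. Then $\varphi_0-\varphi_0(0)$ is a Brownian motion with variance $Dt$, where $D:=\nm{\sqrt Q\psi_1}_{L^2}^2>0$. There is a deterministic velocity $s_\sigma$ with the following properties.
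\begin{enumerate}[(a)]
\item For all $1\le T\le T_\sigma$,
\[
\E\sup_{t\le T}\big|\Gamma^\infty(t)-s_\sigma t-\sigma\varphi_0(t)\big|^2\le C\sigma^4T .
\]
\item With $\varsigma^2(\xi):=\lim_{t\to\infty}\Var\,(Y_0^\infty)_1(t,\xi)$,
\begin{equation}\label{s2}
s_\sigma=s+\frac{\sigma^2}2\Big(\int_\R\psi_1f''(\hat u)\,\varsigma^2\,\dd\xi+D\ip\psi{\hat X''}\Big)+O(\sigma^3).
\end{equation}
\item If $T=T(\sigma)\to\infty$ as $\sigma\searrow0$ and $T\le T_\sigma$, then
\[
\Big(\frac{\varphi^m(Tt)-(s_\sigma-s)Tt}{\sigma\sqrt{DT}}\Big)_{t\in[0,1]}
\]
converges in law in $C([0,1])$ to a standard Brownian motion.
\end{enumerate}
\end{theorem}

\subsection{The exit time}
We measure the deviation of the electric potential near the pulse by
\[
d(t):=\nm{\tilde u(t,\cdot-st-\varphi^m(t))-\hat u}_0,\qquad\tau_\delta:=\inf\{t\ge0:d(t)\ge\delta\}.
\]
For $h\in L^2(\R_+\times\R)$, let $\tau_\delta^h$ be the same exit time for the deterministic system in which $\sigma\,\dd W$ is replaced by $\sqrt Qh\,\dd t$ and $\tilde X(0)=\hat X$. Define
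\[
V(\delta):=\inf\big\{\tfrac12\nm h_{L^2}^2:\tau_\delta^h<\infty\big\},\qquad
\Sigma^2:=\sup_{t,\xi}e^{-2\beta|\xi|}\Var\,(Y_0^m)_1(t,\xi).
\]

\begin{theorem}\label{th:exit}
In the situation of Theorem~\ref{th:velocity}, there is $\delta_1>0$ such that for every $\delta\in(0,\delta_1)$
\[
\sigma^2\log\tau_\delta\to V(\delta)\quad\text{in probability as }\sigma\searrow0 .
\]
On $(0,\delta_1)$, the function $V$ is continuous, $0<V<c$, and $V(\delta)=\delta^2/(2\Sigma^2)+O(\delta^3)$.
\end{theorem}

Since $V(\delta)<c$, Theorems~\ref{th:multi} and~\ref{th:velocity} cover the entire time before the exit, with probability tending to one.

\subsection{Trace-class noise}
Let $\cV=H^1(\R;\R^2)$ with $\nm F_\cV^2=\eps\nm{F_1}_{H^1}^2+\nm{F_2}_{H^1}^2$. Up to a constant factor, this is the norm used in \cite{EGK}. The stopping time considered there, without the cap at a fixed time, is
\[
\tau_{q,\sigma}:=\inf\{t\ge0:\nm{\tilde X(t)-\cT_{st}\hat X}_\cV\ge\sigma^{1-q}\}.
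\]

\begin{theorem}\label{th:trace}
Suppose that $\tr Q<\infty$ and $X^{(0)}\in\cV$.
\begin{enumerate}[(a)]
\item We have $\Var\varphi_0^\infty(t)\le|s|^{-1}\nm{\psi_1}_{L^1}^2\tr Q$ for all $t$, and $\varphi_0^\infty(t)$ converges almost surely as $t\to\infty$.
\item There are $c,C>0$ such that, whenever $\lambda\ge1$ and $\Lambda:=\lambda^2+\log(2+T)\le c\sigma^{-2}$,
\[
\PP\Big[\sup_{t\le T}\nm{\tilde X(t)-\hat X(\cdot+st+\sigma\varphi_0^\infty(t))-\sigma X_0^\infty(t)}_\cV\le C\sigma^2\Lambda\Big]\ge1-Ce^{-\lambda^2}.
\]
\item Suppose in addition that $\sqrt Q\ne0$ is Hilbert-Schmidt from $L^2$ to $H^1$. Put $G^A(t):=\int_0^te^{(t-t')A}\ee_1\dd W(t')$ and $\Sigma_\cV^2:=\sup_t\sup_{\nm F_\cV=1}\Var\,(G^A(t),F)_\cV$. Then for every $q\in(0,1)$
\[
\sigma^{2q}\log\tau_{q,\sigma}\to\frac1{2\Sigma_\cV^2}\quad\text{in probability as }\sigma\searrow0 .
\]
\end{enumerate}
\end{theorem}

The choice $\lambda=\sigma^{-q}$ in (b) gives the improvement of \eqref{egk} announced in the introduction. No $H^1$ regularity of the noise is needed there: the remainder lies in $\cV$ even if the individual terms do not. The reason for (a) is that the pulse travels out of the region where the noise acts. This is consistent with the linear growth in \cite[Proposition 3.6]{EGK}, where the trace tends to infinity at fixed time. The constant in (c) depends only on the linearization at the rest state and on $Q$.

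\section{Proofs of main results}\label{sec:proofs}
\subsection{A modified system}
Let $0<\delta_0\le\min\{1,\delta_*\}$ and $\chi(z):=\max\{-\delta_0,\min\{z,\delta_0\}\}$. Put
\[
N_a(z):=f(\cT_a\hat u+z)-f(\cT_a\hat u)-f'(\cT_a\hat u)z,\qquad N^\chi_a(z):=N_a(\chi(z)).
\]
Then $N_a^\chi(0)=0$ and
\begin{equation}\label{nlip}
|N_a^\chi(z)-N_a^\chi(z')|\le C\min\{\delta_0,|z|+|z'|\}\,|z-z'| .
\end{equation}
We fix $\delta_0$ small enough to absorb the terms with a factor $C\delta_0$ in \eqref{volterra0}, \eqref{volterra1}, and \eqref{volterra2}. The constants in these inequalities do not depend on $\delta_0$; later constants may.

Consider the system
\begin{subequations}\label{mod}
\begin{align}
\dd Z&=\big((A+M_\Gamma)Z+N_\Gamma^\chi(Z_1)\ee_1\big)\dd t+\sigma\ee_1\dd W,&Z(0)&=\sigma X^{(0)},\label{mod_a}\\
\dot\Gamma&=s+\chi(mp),\qquad p:=\ip{\cT_\Gamma\psi}Z,&\Gamma(0)&=0 .\label{mod_b}
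\end{align}
\end{subequations}
Without $\chi$, this is \eqref{sfhn} and \eqref{phim} written for $\Gamma=st+\varphi^m$ and $Z=\tilde X-\cT_\Gamma\hat X$. The pathwise form of \eqref{mod_a} is
\begin{equation}\label{mod_mild}
Z(t)=\sigma G(t)+\sigma U_\Gamma(t,0)X^{(0)}+\int_0^tU_\Gamma(t,t')\big(\sigma(A-A_0+M_\Gamma)G+N^\chi_\Gamma(Z_1)\ee_1\big)\dd t' .
\end{equation}
For a prescribed admissible $\Gamma$, this is a globally Lipschitz fixed-point problem in $\nm\cdot_0$. For two such paths, Gr\"onwall's inequality gives $\nm{Z(t)-Z'(t)}_0\le C(T,\omega)\sup_{[0,t]}|\Gamma-\Gamma'|$ for $t\le T$. Hence Picard iteration in \eqref{mod_b} produces a unique global adapted solution of \eqref{mod}. Its path $\Gamma$ is admissible. We put
\[
\Gamma^\infty:=\Gamma+p,\qquad Y:=\cT_{-\Gamma}Z,\qquad\alpha:=\dot\Gamma-s=\chi(m\ip\psi Y).
\]

\begin{lemma}\label{lem:apriori}
On $E_\lambda$, for all $t$ and $y$,
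\[
\nm{Z(t)}_y+\nm{Y(t)}_y\le C\sigma\Lambda(t,y)^{1/2},\qquad|p(t)|+|\alpha(t)|\le C\sigma\Lambda(t,0)^{1/2}.
\]
If $\partial X_2^{(0)}$ is bounded, the first estimate also holds for $\partial Z_2$ and $\partial Y_2$.
\end{lemma}
\begin{proof}
By \eqref{lin_a}, \eqref{nlip}, and \eqref{mod_mild},
\begin{equation}\label{volterra0}
\nm{Z(t)}_y\le\sigma\nm{G(t)}_y+C\sigma e^{-2\vartheta t}\nm{X^{(0)}}_y+C\int_0^te^{-2\vartheta(t-t')}\big(\sigma\nm G_y+\delta_0\nm Z_y\big)\dd t' .
\end{equation}
Absorbing the last term gives
\begin{equation}\label{apriori}
\nm{Z(t)}_y\le C\sigma\Big(\nm{X^{(0)}}_y+\sup_{t'\le t}\nm{G(t')}_y\Big).
\end{equation}
On $E_\lambda$ the right-hand side is at most $C\sigma\Lambda(t,y)^{1/2}$. Since $|\Gamma(t)|\le2|s|t$, a shift by $\Gamma(t)$ changes $\Lambda$ by at most a constant. This gives the bounds on $Y$, $p=\ip\psi Y$, and $\alpha$. The second component of the bracket in \eqref{mod_mild} is $-\sigma m\ip{\cT_\Gamma\psi}G\cT_\Gamma\hat v'$, whose derivative is bounded by $C\sigma\nm G_y$ in $\nm\cdot_y$. So \eqref{lin_c} and the bound on $\partial G_2$ give the last claim.
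\end{proof}

Let $c>0$, $T_\sigma=e^{c/\sigma^2}$, and let $E^*$ be the event $E_\lambda$ with $\lambda^2=8c\sigma^{-2}$. Then $\PP[E^*]\ge1-T_\sigma^{-8}$. For this $\lambda$ and small $\sigma$, we have $\Lambda\le11c\sigma^{-2}$ when $t\le2T_\sigma$ and $|x|\le T_\sigma^2$. By Lemma~\ref{lem:apriori} we can therefore fix $c$ so small that, on $E^*$,
\begin{equation}\label{inactive}
|Z(t,x)|,\ |mp(t)|,\ \nm{Y(t)}_0\le\delta_0\qquad\text{for }t\le2T_\sigma,\ |x|\le T_\sigma^2 .
\end{equation}

\begin{lemma}\label{lem:close}
For small $\sigma$, on $E^*$, for $t\le T_\sigma$ and $|y|\le T_\sigma^{3/2}$,
\[
\nm{\tilde X(t)-\cT_{\Gamma(t)}\hat X-Z(t)}_y+|st+\varphi^m(t)-\Gamma(t)|\le e^{-T_\sigma}.
\]
\end{lemma}
\begin{proof}
By \eqref{inactive}, $\alpha=mp$ for $t\le T_\sigma$. The traveling-wave equation then shows that $\cT_\Gamma\hat X+Z$ solves \eqref{sfhn} with the additional drift $\cR=(N^\chi_\Gamma(Z_1)-N_\Gamma(Z_1))\ee_1$. This drift vanishes for $|x|\le T_\sigma^2$. Elsewhere $|\cR|\le C(1+|Z|^3)\le C|x|$ by Lemma~\ref{lem:apriori}. Thus $\nm\cR_y\le e^{-\beta T_\sigma^2/2}$, and by \eqref{compare} the first term in the claim is at most $e^{-\beta T_\sigma^2/4}$.

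Consequently $\Gamma-st$ solves \eqref{phim} up to an error $Ce^{-\beta T_\sigma^2/4}$. Within distance one of this path, the right-hand side of \eqref{phim} has Lipschitz constant at most $C\nm{\tilde X}_{-\Gamma}\le C$. Gr\"onwall's inequality bounds the second term by $Ce^{CT_\sigma-\beta T_\sigma^2/4}$.
\end{proof}

\subsection{Multiscale analysis on exponentially long time scales}
Since $\Gamma$ is $C^1$ and adapted, testing \eqref{mod_a} with translates of test functions produces no It\^o correction. We obtain
\begin{equation}\label{frame}
\dd Y=\big(\cL_mY-\alpha\,\partial Y+N_0^\chi(Y_1)\ee_1\big)\dd t+\sigma\ee_1\dd\bar W,\qquad Y(0)=\sigma X^{(0)} .
\end{equation}
Testing with $\psi$, using $\cL_m^*\psi=-m\psi$, and adding \eqref{mod_b} gives
\begin{equation}\label{phase}
\Gamma^\infty(t)=st+\sigma\varphi_0(t)+\int_0^t\cN(Y)\,\dd t',
\end{equation}
where
\[
\cN(Y):=\alpha-m\ip\psi Y+\alpha\ip{\psi'}Y+\ip{\psi_1}{N_0^\chi(Y_1)},\qquad\alpha=\chi(m\ip\psi Y).
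\]
The nonlinear coefficients depend on $Y$ only through the quantities in the seminorm
\[
[Y]:=\nm{Y_1}_0+|\ip\psi Y|+|\ip{\psi'}Y|\le C\nm Y_0 .
\]
Let $\cN_2(Y):=m\ip\psi Y\ip{\psi'}Y+\frac12\int\psi_1f''(\hat u)Y_1^2$. We have $\cN(0)=0$, and \eqref{nlip}, Taylor's formula, and $3\beta<\beta_0$ give
\begin{equation}\label{Nbounds}
|\cN(Y)-\cN(Y')|\le C\big([Y]+[Y']\big)[Y-Y'],\qquad|\cN(Y)-\cN_2(Y)|\le C[Y]^3 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:multi}]
We work on $E_\lambda$. We may assume $\lambda^2\le c\sigma^{-2}$, so that $E_\lambda\subseteq E^*$. Part (b) follows from Lemmas~\ref{lem:apriori} and~\ref{lem:close}, \eqref{phase}, and \eqref{Nbounds}.

Variation of constants in \eqref{frame} gives, for a continuous version of $Y_0^m$,
\begin{equation}\label{remainder}
Y(t)-\sigma Y_0^m(t)=\int_0^te^{(t-t')\cL_m}\big(N_0^\chi(Y_1)\ee_1-\alpha\,\partial Y\big)\dd t' .
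\end{equation}
By \eqref{lin_a}--\eqref{lin_c}, $\nm{e^{r\cL_m}\partial Y}_\xi\le Ck(r)(\nm Y_\xi+\nm{\partial Y_2}_\xi)$. By Lemma~\ref{lem:apriori} and \eqref{nlip}, we also have $\nm{N_0^\chi(Y_1(t'))}_\xi\le C\sigma^2\Lambda(t,\xi)$ for $t'\le t$. As $k$ is integrable, it follows that
\[
|Y-\sigma Y_0^m|(t,\xi)\le C\sigma^2\Lambda(t,\xi)\qquad\text{for all }(t,\xi).
\]
Applying $\Pi$, and using $\Pi Y=Y-p\hat X'$, gives $Y=p\hat X'+\sigma Y_0^\infty+O(\sigma^2\Lambda)$. This yields the bound on $Y_0^\infty$ where $\Lambda\le c\sigma^{-2}$. Finally $\hat X+p\hat X'=\cT_p\hat X+O(p^2)$, so
\[
\cT_\Gamma\hat X+Z=\cT_{\Gamma^\infty}\hat X+\sigma\cT_\Gamma Y_0^\infty+O(\sigma^2\Lambda).
\]
Lemma~\ref{lem:close} completes the proof of (a).
\end{proof}

\subsection{Loss of memory in the moving frame}
We now treat \eqref{frame} as a deterministic equation with an input. Let $g$ and $Y^{\rm in}$ be continuous, with $g(0)=0$, $\nm{g(t)}_0$ locally bounded, and $\nm{Y^{\rm in}}_0<\infty$. Consider
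\begin{equation}\label{input}
Y=g\ee_1+R,\qquad\partial_tR=\cL_mR-\alpha\,\partial Y+Bg+N_0^\chi(Y_1)\ee_1,\qquad R(0)=Y^{\rm in},
\end{equation}
where $\alpha=\chi(m\ip\psi Y)$ and $Bg:=(f'(\hat u)+\mu)g\ee_1+\eps g\ee_2-m\ip{\psi_1}g\hat X'$. Let $\Phi_0(g)$ be the solution of the linear problem in which $\alpha$, $N_0^\chi$, and $Y^{\rm in}$ are replaced by zero.

\begin{lemma}\label{lem:input}
Problem \eqref{input} has a unique solution $Y=\Phi(Y^{\rm in},g)$, and the following hold.
\begin{enumerate}[(a)]
\item For all $\xi$,
$\nm{Y(t)}_\xi\le Ce^{-\vartheta t}\nm{Y^{\rm in}}_\xi+C\sup_{t'\le t}e^{-\vartheta(t-t')}\nm{g(t')}_\xi$. The same is true for $\Phi_0(g)$.
\item Let $Y'$ solve \eqref{input} with input $g'$, another initial datum, and an additional forcing $\cR+\partial\cR'$. If $\nm{Y'}_0\le\delta_0$ on $[0,t]$, then
\[
[Y(t)-Y'(t)]\le Ce^{-\vartheta t}\nm{Y(0)-Y'(0)}_0+C\sup_{[0,t]}\big(\nm{g-g'}_0+\nm\cR_0+\nm{\cR'}_0\big).
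\]
Without the smallness condition, this holds with $C$ depending on $t$ and $\sup_{[0,t]}\nm{Y'}_0$.
\item If $Y^{\rm in}=0$, then $[Y(t)-\Phi_0(g)(t)]\le C\int_0^tk(t-t')\big(\nm Y_0^2+\nm{Y_1^2}_0\big)\dd t'$.
\end{enumerate}
\end{lemma}
\begin{proof}
First prescribe a continuous $\alpha$ with $|\alpha|\le\delta_0$, and let $\bar U=\bar U_\Gamma$ with $\dot\Gamma=s+\alpha$. Writing $\bar U\partial F=\partial\bar UF+(\bar U\partial F-\partial\bar UF)$ and using \eqref{lin}, we get
\begin{equation}\label{gain}
\nm{\bar U\partial(g\ee_1)}_\xi\le Ck(r)\nm g_\xi,\qquad[\bar U\partial F]\le Ck(r)\nm F_0 .
\end{equation}
For the second inequality, the first component is controlled by \eqref{lin_b}. In the two pairings we move the derivative onto $\psi$ and $\psi'$. No derivative of $F_2$ is needed.

The mild form of \eqref{input} is
\[
R(t)=\bar U(t,0)Y^{\rm in}+\int_0^t\bar U(t,t')\big(Bg-\alpha\,\partial(g\ee_1)+N_0^\chi(Y_1)\ee_1\big)\dd t' .
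\]
It is globally Lipschitz in $R$, so it has a unique solution, which satisfies
\begin{equation}\label{volterra1}
\nm{Y(t)}_\xi\le\nm{g(t)}_\xi+Ce^{-2\vartheta t}\nm{Y^{\rm in}}_\xi+C\int_0^tk(t-t')\big(\nm g_\xi+\delta_0\nm Y_\xi\big)\dd t' .
\end{equation}
Multiply by $e^{\vartheta t}$, take the supremum in time, and absorb the last term. This gives (a).

Let $Y'$ correspond to $\alpha'$, and put $\Delta:=Y-Y'$. We write $\alpha\partial Y-\alpha'\partial Y'=\alpha\partial\Delta+(\alpha-\alpha')\partial Y'$ and keep $\alpha\partial$ in the generator of $\bar U$. With $e:=\nm{g-g'}_0+\nm\cR_0+\nm{\cR'}_0$, \eqref{gain} gives
\begin{equation}\label{volterra2}
[\Delta(t)]\le Ce^{-2\vartheta t}\nm{\Delta(0)}_0+Ce(t)+C\int_0^tk(t-t')\big(\delta_0[\Delta]+|\alpha-\alpha'|\,\nm{Y'}_0+e\big)\dd t' .
\end{equation}
For equal data this implies $[\Delta(t)]\le C_T\int_0^t(t-t')^{-1/2}|\alpha-\alpha'|\,\dd t'$ on $[0,T]$, with $C_T$ depending on the data. So Picard iteration for $\alpha=\chi(m\ip\psi Y)$ converges to a unique fixed point. For solutions of \eqref{input} we have $|\alpha-\alpha'|\le m[\Delta]$. Then (b) follows from \eqref{volterra2}, by absorption if $\nm{Y'}_0\le\delta_0$ and by the singular Gr\"onwall inequality otherwise.

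Finally, $Y-\Phi_0(g)$ equals the right-hand side of \eqref{remainder}, and \eqref{gain} gives (c).
\end{proof}

In the rest of this subsection and in the next two, $Q\neq0$ commutes with translations, and $Y$ again denotes the solution of \eqref{frame}. For $t_0\ge0$ put
\[
\bar G^{t_0}(t):=\int_{t_0}^{t_0+t}e^{(t_0+t-t')(\nu\partial^2-s\partial-\mu)}\dd\bar W(t'),\qquad
Y^{t_0}(t_0+t):=\Phi(0,\sigma\bar G^{t_0})(t).
\]
The field $\bar G^{t_0}$ has the law of $(t,\xi)\mapsto G_1(t,\xi-st)$ and is independent of $\cF_{t_0}$. So $Y^{t_0}(t_0+\cdot)$ is independent of $\cF_{t_0}$ and has the law of $Y^0$. This is also the law of $Y$ when $X^{(0)}=0$. Subtracting $\sigma\bar G^{t_0}\ee_1$ in \eqref{frame} shows that $Y(t_0+\cdot)=\Phi(Y(t_0),\sigma\bar G^{t_0})$. We apply Lemma~\ref{lem:input}\,(b), with $Y$ in the role of the small solution, and use \eqref{inactive}. This gives
\begin{equation}\label{memory}
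[Y(t)-Y^{t_0}(t)]\le Ce^{-\vartheta(t-t_0)}\nm{Y(t_0)}_0\qquad\text{on }E^*,\text{ for }t_0\le t\le2T_\sigma .
\end{equation}

By Lemma~\ref{lem:gauss} and a union bound over unit squares, the variable
\[
\sup_{t'\le t,\ \xi\in\R}|\bar G^0(t',\xi)|\,\big(\log(2+t-t'+|\xi|)\big)^{-1/2}
\]
has Gaussian tails, uniformly in $t$. Hence Lemma~\ref{lem:input}\,(a) gives, for each $j<\infty$,
\begin{equation}\label{moments}
\sup_t\E\big[\nm{Y(t)}_0^{2j}+\nm{Y_1(t)^2}_0^j\big]\le C_j\sigma^{2j}.
\end{equation}
The same bound holds for $Y^{t_0}$ and for $\Phi_0(\sigma\bar G^0)$.

\subsection{Correction of the wave velocity}
\begin{proof}[Proof of Theorem~\ref{th:velocity}]
The process $\varphi_0-\varphi_0(0)$ is a Brownian motion because $\bar W$ is a Wiener process. If $\psi_1$ vanished, the first row of $\cL^*\psi=0$ would give $\psi_2=0$. So the Fourier transform of $\psi_1$ is a nonzero real-analytic function. Since $Q$ is a nonzero Fourier multiplier, $D>0$.

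\emph{Proof of (a).} We use a martingale decomposition based on coupling, as in \cite{Wu}. Let $n_\sigma=\lceil T_\sigma\rceil$. For $1\le j\le i\le n_\sigma$ put
\[
I_i:=\int_{i-1}^i\cN(Y)\,\dd t,\qquad I_{i,j}:=\int_{i-1}^i\cN(Y^{i-j})\,\dd t .
\]
On $E^*$ we use \eqref{Nbounds}, \eqref{memory}, and \eqref{moments}. On its complement we use \eqref{moments} and H\"older's inequality. This gives
\begin{equation}\label{coupling}
\nm{I_i-I_{i,j}}_{L^2(\Omega)}\le\theta_j:=C\sigma^2\big(e^{-\vartheta j}+T_\sigma^{-2}\big),\qquad\sum_{j=0}^{n_\sigma}\theta_j\le C\sigma^2 .
\end{equation}
Since $I_i$ is a function of $\bar W$, it is independent of $\cF_0$. Therefore
\[
I_i-\E I_i=\sum_{j=0}^{i-1}J_{i,j},\qquad J_{i,j}:=\E[I_i\mid\cF_{i-j}]-\E[I_i\mid\cF_{i-j-1}].
\]
For $j\ge1$, $I_{i,j}$ is independent of $\cF_{i-j}$, so we may replace $I_i$ by $I_i-I_{i,j}$ in the definition of $J_{i,j}$. Hence $\nm{J_{i,j}}_{L^2(\Omega)}\le\theta_j$. For $j=0$ this bound follows from \eqref{moments}. For fixed $j$, the $J_{i,j}$ are martingale differences in $i$. By Doob's inequality, for $n\le n_\sigma$,
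\[
\Big\lVert\max_{l\le n}\Big|\sum_{i\le l}(I_i-\E I_i)\Big|\Big\rVert_{L^2(\Omega)}\le\sum_{j<n}2\sqrt n\,\theta_j\le C\sigma^2\sqrt n .
\]

The mean $a_j:=\E I_{i,j}=\E\int_{j-1}^j\cN(Y^0)\,\dd t$ does not depend on $i$. Define $s_\sigma:=s+a_{n_\sigma}$. Applying \eqref{coupling} with $X^{(0)}=0$ and $i=n_\sigma$ gives $|a_{n_\sigma}-a_j|\le\theta_j$. Applying it with $j=i$ gives $|\E I_i-a_i|\le\theta_i$. Thus $\sum_{i\le n_\sigma}|\E I_i-a_{n_\sigma}|\le C\sigma^2$. For noninteger times we use
\[
\E\max_{i\le n}\Big(\int_{i-1}^i|\cN(Y)-a_{n_\sigma}|\,\dd t\Big)^2\le C\sigma^4n,
\]
which follows from \eqref{moments} on bounding the maximum by the sum. Now (a) follows from \eqref{phase}.

\emph{Proof of (b).} Take $X^{(0)}=0$, so that $\sigma Y_0^m=\Phi_0(\sigma\bar G^0)$. By Lemma~\ref{lem:input}\,(c), \eqref{Nbounds}, and \eqref{moments},
\[
\E\,\cN(Y^0(t))=\sigma^2\E\,\cN_2(Y_0^m(t))+O(\sigma^3)
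\]
uniformly in $t$. By It\^o's isometry and \eqref{lin_d}, $\E\,\cN_2(Y_0^m(t))$ converges exponentially fast to a limit $s_2$. Hence $s_\sigma=s+\sigma^2s_2+O(\sigma^3)$.

To compute $s_2$, write $Y_0^m=Y_0^\infty+p_0\hat X'$ with $p_0(t)=\int_0^te^{-m(t-t')}\ip{\psi_1}{\dd\bar W}$. As $t\to\infty$,
\[
\E p_0^2\to\frac D{2m},\qquad\E[p_0Y_0^\infty]\to H:=(m-\cL)^{-1}\big(\ee_1Q\psi_1-D\hat X'\big).
\]
Differentiating $\cL^*\psi=0$ gives $\int\psi_1f''(\hat u)\hat u'F_1=-\ip{\psi'}{\cL F}$, which vanishes for $F=\hat X'$. Therefore
\[
s_2=\frac12\int\psi_1f''(\hat u)\varsigma^2+\frac D2\ip{\psi'}{\hat X'}+\ip{\psi'}{(m-\cL)H}.
\]
Translation invariance of $Q$ gives $\ip{\psi_1'}{Q\psi_1}=0$, so the last term equals $-D\ip{\psi'}{\hat X'}$. An integration by parts yields \eqref{s2}.

\emph{Proof of (c).} Take $\lambda^2=\log T$. On $E_\lambda\subseteq E^*$, Lemmas~\ref{lem:apriori} and~\ref{lem:close} give
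\[
\sup_{t\le T}|st+\varphi^m(t)-\Gamma^\infty(t)|\le C\sigma\sqrt{\log T}=o(\sigma\sqrt T).
\]
The claim follows from (a) and Brownian scaling.
\end{proof}

\subsection{The exit time}
\begin{proof}[Proof of Theorem~\ref{th:exit}]
\emph{Step 1: The control problem in the moving frame.} For $h\in L^2(\R_+\times\R)$ put
\[
g_h(t):=\int_0^te^{(t-t')(\nu\partial^2-s\partial-\mu)}\sqrt Qh(t')\,\dd t',\qquad
\mathcal S(h):=\sup_{t\ge0}\nm{\Phi(0,g_h)_1(t)}_0 .
\]
By the Cauchy-Schwarz inequality, $|g_h|\le C\nm h_{L^2}$ and $g_h(t)\to0$ uniformly as $t\to\infty$. By Lemma~\ref{lem:input}\,(a), $|\Phi(0,g_h)|\le C\nm h_{L^2}$ and the supremum in $\mathcal S(h)$ is attained. In the fixed frame, \eqref{apriori} gives the analogous bound for the controlled version of \eqref{mod}.

So there is $h_0>0$ such that no cut-off is active in either frame when $\nm h_{L^2}\le h_0$. On this ball, the change of frame $h(t)\mapsto\cT_{-\Gamma(t)}h(t)$ is a norm-preserving bijection; its inverse uses the path $\Gamma$ determined by $\Phi(0,g_h)$. It commutes with $\sqrt Q$. Hence
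\begin{equation}\label{Vframe}
V(\delta)=\inf\big\{\tfrac12\nm h_{L^2}^2:\mathcal S(h)\ge\delta\big\}
\end{equation}
whenever one of the two sides is smaller than $h_0^2/2$.

Let $\mathcal S_0(h):=\sup_t\nm{\Phi_0(g_h)_1(t)}_0$. By It\^o's isometry, the linear functional $h\mapsto\Phi_0(g_h)_1(t,\xi)$ has squared norm $\Var\,(Y_0^m)_1(t,\xi)$. Thus $\sup_{\nm h_{L^2}\le1}\mathcal S_0(h)=\Sigma$. This number is finite by \eqref{lin_d} and positive because $Q\ne0$. Lemma~\ref{lem:input}\,(c) gives $|\mathcal S(h)-\mathcal S_0(h)|\le C\nm h_{L^2}^2$. It follows that \eqref{Vframe} holds for small $\delta$ and that $V(\delta)=\delta^2/(2\Sigma^2)+O(\delta^3)$. In particular $0<V(\delta)<c$ for small $\delta$.

\emph{Step 2: Continuity of $V$.} Let $\delta$ be small, $\nm h_{L^2}\le2\delta/\Sigma$, $\mathcal S(h)\ge\delta$, and $\kappa\in[0,1]$. Write $Y=\Phi(0,g_h)$ in this step. The function $Y'=(1+\kappa)Y$ solves \eqref{input} with input $(1+\kappa)g_h$ and additional forcing $\cR+\partial\cR'$, where
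\[
\cR=\big((1+\kappa)N_0(Y_1)-N_0((1+\kappa)Y_1)\big)\ee_1,\qquad\cR'=\kappa\,m\ip\psi Y\,Y'.
\]
Both are bounded by $C\kappa\delta^2$. By Lemma~\ref{lem:input}\,(b),
\[
\mathcal S((1+\kappa)h)\ge(1+\kappa)\delta-C\kappa\delta^2\ge(1+\kappa/2)\delta .
\]
Therefore $V(\delta)\le V((1+\kappa/2)\delta)\le(1+\kappa)^2V(\delta)$, and $V$ is continuous.

\emph{Step 3: Reduction to a bounded time interval.} Fix a small $\eta>0$. By Lemma~\ref{lem:close}, $|d(t)-\nm{Y_1(t)}_0|\le Ce^{-T_\sigma}$ on $E^*$ for $t\le T_\sigma$. By \eqref{memory} and \eqref{inactive}, there is $\ell<\infty$, independent of $\sigma$, such that for small $\sigma$
\begin{equation}\label{reduce}
\big|d(t)-\nm{Y_1^{t_0}(t)}_0\big|\le\eta\qquad\text{on }E^*,\text{ for }t_0+\ell\le t\le T_\sigma .
\end{equation}
On any bounded time interval, $\bar G^0$ is a Gaussian element of the separable Banach space of continuous $g$ with $g(0)=0$ and $e^{-\beta|\xi|}g\to0$ uniformly as $|\xi|\to\infty$, normed by $\sup_t\nm{g(t)}_0$. Its Cameron-Martin space consists of the $g_h$, with norm $\inf\{\nm h_{L^2}:g_h=g\}$. By Lemma~\ref{lem:input}\,(b), the map $g\mapsto\nm{\Phi(0,g)_1(\cdot)}_0$ is continuous into the bounded functions of time. So Schilder's theorem applies to the events below.

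\emph{Step 4: Lower bound.} By Lemmas~\ref{lem:apriori} and~\ref{lem:close}, $\PP[\tau_\delta\le\ell]\to0$. For $T\le T_\sigma$, we apply \eqref{reduce} with integer $t_0$ and use a union bound. The large deviation upper bound and \eqref{Vframe} give
\begin{align*}
\PP[\tau_\delta\le T]&\le o(1)+(T+1)\,\PP\Big[\sup_{t\le\ell+1}\nm{Y_1^0(t)}_0\ge\delta-\eta\Big]\\
&\le o(1)+(T+1)\,e^{-(V(\delta-\eta)-\eta)/\sigma^2}.
\end{align*}
Hence $\sigma^2\log\tau_\delta\ge V(\delta-\eta)-2\eta$ with probability tending to one.

\emph{Step 5: Upper bound.} Choose $h$ with $\mathcal S(h)\ge\delta+2\eta$ and $\frac12\nm h_{L^2}^2\le V(\delta+2\eta)+\eta$. After delaying $h$ in time, we may assume that the supremum in $\mathcal S(h)$ is attained at a time $\ell'\ge\ell$. The events
\[
\big\{\nm{Y_1^{j\ell'}((j+1)\ell')}_0>\delta+\eta\big\},\qquad j=0,1,2,\dots,
\]
depend on increments of $\bar W$ over disjoint intervals, so they are independent. By the large deviation lower bound, each has probability at least $e^{-(V(\delta+2\eta)+2\eta)/\sigma^2}$ for small $\sigma$. With probability tending to one, one of them occurs before the time $e^{(V(\delta+2\eta)+3\eta)/\sigma^2}$, which is smaller than $T_\sigma$ for small $\eta$. By \eqref{reduce}, $\tau_\delta$ is then at most this time, on $E^*$. Letting $\eta\searrow0$ and using Step 2 proves the theorem.
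\end{proof}

\subsection{Trace-class noise}
\begin{proof}[Proof of Theorem~\ref{th:trace}]
Let $(\phi_j)$ be an orthonormal basis of $L^2(\R)$.

\emph{Proof of (a).} An admissible path $\Gamma$ is monotone. Substituting $a=\Gamma(t)$ and using Young's inequality, we get for $\phi\in L^1\cap L^2$
\begin{equation}\label{transient}
\int_0^\infty\nm{\sqrt Q\,\cT_{\Gamma(t)}\phi}_{L^2}^2\dd t\le\frac1{\inf|\dot\Gamma|}\sum_j\int_\R\ip{\sqrt Q\phi_j}{\cT_a\phi}^2\dd a\le\frac{\nm\phi_{L^1}^2\tr Q}{\inf|\dot\Gamma|}.
\end{equation}
With $\Gamma(t)=st$ and $\phi=\psi_1$, this bounds the variance of the martingale $\varphi_0^\infty$. Convergence follows.

\emph{Proof of (b).} We discard finitely many events, each of probability at most $2e^{-\lambda^2}$.

\emph{Step 1: Bounds on the noise.} The symbol estimates \eqref{symbol} give $\E\nm{G(t)}_{H^{3/4}}^2\le C$ and, for $|t-t'|\le1$, $\E\nm{G(t)-G(t')}_{H^{3/4}}^2\le C|t-t'|^{1/4}$. By Kolmogorov's criterion, Borell's inequality, and a union bound over unit intervals, we may assume
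\[
\sup_{t\le T}\big(\nm{G(t)}_{L^2}+\nm{G(t)}_{L^\infty}\big)\le C\Lambda^{1/2}.
\]
Next, It\^o's isometry gives, for all $t$,
\[
\E\big(|G|^2+|\partial G|^2\big)(t,x)\le w(x):=\sum_j\int_0^\infty\big(|e^{rA_0}\ee_1\sqrt Q\phi_j|^2+|\partial e^{rA_0}\ee_1\sqrt Q\phi_j|^2\big)(x)\,\dd r,
\]
and $\int w\le C\tr Q$ by \eqref{symbol}. Since $s\ne0$, Fubini's theorem shows that
\begin{equation}\label{defJ}
J:=\int_0^\infty\!\!\int_\R e^{-2\beta|x+st|}\big(|G|^2+|\partial G|^2\big)\dd x\,\dd t\qquad\text{satisfies}\qquad\E J\le C\tr Q .
\end{equation}
By Borell's inequality we may assume $J\le C\lambda^2$. By Sobolev's inequality, $\int_0^\infty\nm{G(t)}_{-st}^2\dd t\le CJ$.

Estimate \eqref{apriori} also holds in $L^2$, by the same proof. Hence
\begin{equation}\label{Zglobal}
\nm{Z(t)}_{L^2}+\nm{Z(t)}_{L^\infty}+|p(t)|\le C\sigma\Lambda^{1/2}\qquad\text{for }t\le T .
\end{equation}
If $c$ is small, no cut-off is active, and $\tilde X=\cT_\Gamma\hat X+Z$ on $[0,T]$ by uniqueness.

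\emph{Step 2: The phase stays small.} Put $\varphi:=\Gamma-st$. A continuous martingale starting at $0$ reaches $\pm z$ while its quadratic variation is at most $w_0$ with probability at most $2e^{-z^2/(2w_0)}$. By \eqref{transient} we may therefore assume $\sup_t|\varphi_0(t)|\le C\lambda$.

Let $t_1$ be the first time at which $|\varphi|=1$, or $T$ if this is smaller. Translate \eqref{mod_mild} by $-\Gamma(t)$ and use \eqref{lin_a} for $\bar U_\Gamma$. This gives \eqref{volterra0} with the moving center $y=-\Gamma(\cdot)$, that is, with $\nm Z_y$ and $\nm G_y$ replaced by $\nm Y_0$ and $\nm G_{-\Gamma}$. On $[0,t_1]$ we have $\nm G_{-\Gamma}\le e^\beta\nm G_{-st}$. Young's inequality in time and absorption yield
\[
\int_0^{t_1}|\cN(Y)|\,\dd t\le C\int_0^{t_1}\nm Y_0^2\,\dd t\le C\sigma^2(1+J)\le C\sigma^2\lambda^2 .
\]
By \eqref{phase} and \eqref{Zglobal}, $|\varphi|\le C\sigma\Lambda^{1/2}$ on $[0,t_1]$. For small $c$ this is less than one, so $t_1=T$.

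The paths $st+\theta\varphi$, $0\le\theta\le1$, are admissible, and
\[
\cT_\Gamma\psi_1-\cT_{st}\psi_1=\varphi\int_0^1\cT_{st+\theta\varphi}\psi_1'\,\dd\theta .
\]
By \eqref{transient}, the martingale $\varphi_0-\varphi_0^\infty$ thus has quadratic variation at most $C\sigma^2\Lambda$ at time $T$, on the event considered so far. So we may assume $|\varphi_0-\varphi_0^\infty|\le C\sigma\Lambda$ on $[0,T]$. Then \eqref{phase} gives
\begin{equation}\label{phase_trace}
\Gamma+p=st+\sigma\varphi_0^\infty+O(\sigma^2\Lambda)\qquad\text{on }[0,T].
\end{equation}

\emph{Step 3: The profile.} Let $U$ be the evolution family of $A+M_{st}$, and let
\[
\dd X_0^m=(A+M_{st})X_0^m\,\dd t+\ee_1\dd W,\qquad X_0^m(0)=X^{(0)} .
\]
Then $X_0^m=X_0^\infty+p_0\cT_{st}\hat X'$, where now $p_0:=\ip{\cT_{st}\psi}{X_0^m}$. Moreover,
\[
Z(t)-\sigma X_0^m(t)=\int_0^tU(t,t')F(t')\,\dd t',\qquad F:=(M_\Gamma-M_{st})Z+N_\Gamma(Z_1)\ee_1 .
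\]
We have $\nm F_{L^2}+\nm{\partial F_2}_{L^2}\le C(|\varphi|+\nm Z_{L^\infty})\nm Z_{L^2}\le C\sigma^2\Lambda$. By \eqref{lin_a}--\eqref{lin_c}, $\nm{Z-\sigma X_0^m}_\cV\le C\sigma^2\Lambda$. It follows that $|p-\sigma p_0|\le C\sigma^2\Lambda$. By Taylor's formula in $\cV$,
\[
\tilde X=\cT_\Gamma\hat X+p\,\cT_{st}\hat X'+\sigma X_0^\infty+O(\sigma^2\Lambda)=\cT_{\Gamma+p}\hat X+\sigma X_0^\infty+O(\sigma^2\Lambda).
\]
Together with \eqref{phase_trace}, this proves (b).

\emph{Proof of (c).} For solutions of $\partial_tF=AF$,
\[
\tfrac12\tfrac{\dd}{\dd t}\big(\eps\nm{F_1}_{L^2}^2+\nm{F_2}_{L^2}^2\big)=-\eps\nu\nm{\partial F_1}_{L^2}^2+\eps f'(0)\nm{F_1}_{L^2}^2-\mu\nm{F_2}_{L^2}^2 .
\]
So $e^{tA}$ is an exponentially decaying contraction semigroup on $\cV$, and $0<\Sigma_\cV<\infty$. The identity and the ODE for $F_2$ also give $\int_0^\infty\nm{e^{rA}\ee_1\phi}_\cV^2\dd r\le C\nm\phi_{L^2}^2$. Hence \eqref{defJ} holds with $G^A$ in place of $G$, and $\int_0^\infty\nm{M_{st}G^A(t)}_\cV^2\dd t<\infty$ almost surely. By \eqref{lin_a}, $U$ decays exponentially in $\cV$. Therefore
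\[
X_0^m(t)-G^A(t)=U(t,0)X^{(0)}+\int_0^tU(t,t')M_{st'}G^A(t')\,\dd t'
\]
is almost surely bounded in $\cV$ on $\R_+$. By (a), the process $\varphi_0^\infty(t)-p_0(t)=m\int_0^te^{-m(t-t')}\varphi_0^\infty(t')\,\dd t'$ is bounded as well. Neither process depends on $\sigma$. Apply (b) with $\lambda=\sigma^{-q}$ and $T=\exp(\kappa\sigma^{-2q})$, where $\kappa>0$ is fixed. Since $0<q<1$, we obtain
\begin{equation}\label{rest}
\sigma^{q-1}\sup_{t\le T}\nm{\tilde X(t)-\cT_{st}\hat X-\sigma G^A(t)}_\cV\to0\quad\text{in probability.}
\end{equation}

We claim that $(2\log T)^{-1/2}\sup_{t\le T}\nm{G^A(t)}_\cV\to\Sigma_\cV$ in probability as $T\to\infty$. The maximal inequality for stochastic convolutions with contraction semigroups \cite{DZ} gives $\E\sup_{[j,j+1]}\nm{G^A}_\cV\le C$ for all $j$. Borell's inequality and a union bound give the upper bound. For the lower bound, let $0<\eta<\Sigma_\cV$ and choose $\ell$ and a unit vector $F$ with $\Var\,(G^A(\ell),F)_\cV\ge(\Sigma_\cV-\eta)^2$. Conditionally on $\cF_{j\ell}$, the variable $(G^A((j+1)\ell),F)_\cV$ is Gaussian with this variance. A shift of the mean can only increase the probability that its modulus exceeds a given level $z$. Hence, for a standard normal variable $\mathsf g$,
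\[
\PP\Big[\sup_{t\le T}\nm{G^A(t)}_\cV\le z\Big]\le\PP\big[(\Sigma_\cV-\eta)|\mathsf g|\le z\big]^{\lfloor T/\ell\rfloor}.
\]
This tends to zero for $z=(\Sigma_\cV-2\eta)\sqrt{2\log T}$, which proves the claim.

By \eqref{rest}, $\sigma^{q-1}\sup_{t\le T}\nm{\tilde X(t)-\cT_{st}\hat X}_\cV\to\Sigma_\cV\sqrt{2\kappa}$ in probability. Taking $\kappa$ on either side of $1/(2\Sigma_\cV^2)$ proves (c).
\end{proof}

\section{Conclusions \& Outlook}\label{sec:conclusions}
The multiscale description of the pulse requires neither decay nor smoothness of the noise, and it remains valid on exponential time scales. The long-time behavior does depend on the covariance. Homogeneous noise makes the phase diffuse around a corrected velocity. For trace-class noise the leading-order phase converges, and the stopping time of \cite{EGK} is governed by fluctuations of the rest state.

Some questions remain open. Theorem~\ref{th:exit} covers small tubes only, and leaving such a tube does not mean that the pulse is destroyed. We expect that the time of destruction also depends on collisions with pulses nucleated far away, which would require control of the global deterministic dynamics. We have also not determined the prefactor or the limit law of $\tau_\delta$.

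\appendix
\section{Proofs of auxiliary results}\label{sec:app}
Let $K_r$ be the heat kernel of $\nu\partial^2$.

\subsection{Existence and uniqueness of solutions}
\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
The fields $G_1$, $G_2$, and $\partial G_2$ are stochastic convolutions with Fourier symbols
\[
k_1=e^{-(\mu+\nu\zeta^2)r},\qquad k_2=\eps e^{-\mu r}\,\frac{1-e^{-\nu\zeta^2r}}{\nu\zeta^2},\qquad k_3=i\zeta k_2 .
\]
For $0<\theta\le1$, each of them satisfies
\begin{equation}\label{symbol}
\int_0^\infty|k_j|^2\dd r\le\frac C{1+\zeta^2},\qquad
\int_0^\theta|k_j|^2\dd r+\int_0^\infty|k_j(r+\theta)-k_j(r)|^2\dd r\le C\min\Big\{\theta,\frac1{1+\zeta^2}\Big\}.
\end{equation}
For $k_1$ this is a direct computation. For $j=2,3$, use $|k_j|\le Ce^{-\mu r/2}(1+\zeta^2)^{-1/2}$ and $\int_0^\infty|\partial_rk_j|^2\dd r\le C$; the latter follows from $\partial_rk_2=-\mu k_2+\eps k_1$.

Since $Q$ is bounded, It\^o's isometry and Plancherel's theorem show that the three fields have bounded variance, and that their increments have variance at most $C(|x-x'|+|t-t'|^{1/2})$. Kolmogorov's criterion gives continuous versions whose expected suprema over unit squares are uniformly bounded. Borell's inequality gives the tail bound. Applying it on the square with corner $(i,j)$ at level $(\lambda^2+4\log(2+i+|j|))^{1/2}$ and summing gives the bound on $\PP[E_\lambda]$.
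\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
The difference $\Delta=\tilde X-\tilde X'$ solves
\[
\partial_t\Delta_1=\nu\partial^2\Delta_1+w\Delta_1-\Delta_2-\cR_1,\qquad\partial_t\Delta_2=\eps\Delta_1-\mu\Delta_2-\cR_2,
\]
where the difference quotient $w$ is continuous, of polynomial growth, and bounded above by $\eta_1:=\sup f'$. The Feynman-Kac formula gives
\[
|\Delta_1(t)|\le e^{\eta_1t}K_t*|\Delta_1(0)|+\int_0^te^{\eta_1(t-t')}K_{t-t'}*\big(|\Delta_2|+|\cR_1|\big)\dd t' .
\]
Since $\nm{K_r*F}_y\le2e^{\nu\beta^2r}\nm F_y$, Gr\"onwall's inequality yields \eqref{compare}, and hence uniqueness.

For existence, replace $\sigma G$ by its truncation at height $n$ in the random PDE for $\Xi=\tilde X-\sigma G$. This equation has a local bounded continuous solution $\Xi^n$. Compare it with $\Xi=0$ by the argument just given. The residual is at most cubic in $G$, so $\Xi^n$ is global, and $|\Xi^n|\le Ce^{Ct}\Lambda^{3/2}$ on $E_\lambda$, uniformly in $n$. For $n'>n$, $\Xi^{n'}$ solves the equation of $\Xi^n$ with a residual that is supported in $\{|\sigma G|>n\}$ and polynomially bounded uniformly in $n,n'$. This residual tends to zero in $\nm\cdot_0$, locally uniformly in time. By \eqref{compare}, $\Xi^n$ converges locally uniformly, and the limit gives an adapted solution of sublinear growth.
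\end{proof}

\subsection{Linearization around the traveling wave}
\begin{proof}[Proof of Proposition~\ref{prop:linear}]
\emph{Step 1: Decay in $L^2$.} By Global Assumptions~\ref{ass}\,(c), there is $r_0\ge1$ with $\nm{e^{r_0\cL_m}}_{L(L^2)}\le\frac18$. On $[t',t'+r_0]$, compare $\Gamma$ with the line of slope $s$ through $(t',\Gamma(t'))$. Since $\nm{M_a-M_{a'}}_{L(L^2)}\le C|a-a'|$, Gr\"onwall's inequality gives $\nm{U_\Gamma(t'+r_0,t')}_{L(L^2)}\le\frac14$ if $\delta_*$ is small. Choose $\vartheta>0$ with $e^{-4\vartheta r_0}\ge\frac12$ and $4\vartheta<\mu$. Until the last paragraph, $U=U_\Gamma$.

\emph{Step 2: Decay in weighted $L^2$ spaces.} Let $\rho(x)=\exp(-2\beta\sqrt{1+(x-y)^2})$. Then
\[
\rho(A+M_a)\rho^{-1}=A+M_a+E,\qquad\nm{EF}_{L^2}\le C\beta\big(\nm F_{L^2}+\nm{\partial F_1}_{L^2}\big),
\]
uniformly in $a$, $y$, and $\beta\le\beta_0/8$. For the rank-one part of $M_a$, this follows from
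\[
|\rho(x)/\rho(x')-1|\le2\beta|x-x'|e^{2\beta|x-x'|}
\]
and the decay of $\psi$ and $\hat X'$. Write the first component of $\rho U\rho^{-1}F$ by Duhamel's formula with the kernel $K_r$. The singular Gr\"onwall inequality then gives, for $r\le r_0$,
\[
\nm{\rho U\rho^{-1}F}_{L^2}+r^{1/2}\nm{\partial(\rho U\rho^{-1}F)_1}_{L^2}\le C\nm F_{L^2}.
\]
Consequently $\nm{\rho U\rho^{-1}-U}_{L(L^2)}\le C\beta$ for $r\le r_0$. Fix $\beta$ so small that $C\beta\le\frac14$ and $2|s|\beta\le\vartheta$. Iteration gives
\[
\nm{\rho UF}_{L^2}\le Ce^{-4\vartheta r}\nm{\rho F}_{L^2}\le Ce^{-4\vartheta r}\nm F_y .
\]

\emph{Step 3: Pointwise bounds.} The function $Z(t)=U(t,t')F$ solves
\[
\partial_tZ_1=\nu\partial^2Z_1+h_1,\qquad\partial_tZ_2=-\mu Z_2+\eps Z_1+h_2,
\]
where $\nm{\rho h_1}_{L^2}+|h_2(y)|+|\partial h_2(y)|\le C\nm{\rho Z}_{L^2}$. For $r\le1$ and $j=0,1$,
\[
|\partial^jK_r*h(y)|\le C\min\big\{r^{-j/2-1/4}\nm{\rho h}_{L^2},\ r^{-j/2}\nm h_y\big\}.
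\]
Duhamel's formula, started at time $\max\{t',t-1\}$, and Step 2 give
\[
|\partial^jZ_1(t,y)|\le C(1+r^{-j/2})e^{-4\vartheta r}\nm F_y,\qquad|Z_1(t,y)|\le C(1+r^{-1/4})e^{-4\vartheta r}\nm F_{L^2}.
\]
Integrating the ODEs for $Z_2(\cdot,y)$ and $\partial Z_2(\cdot,y)$ gives the corresponding bounds on the second component. Since $\nm F_y\le e^{\beta|y-y'|}\nm F_{y'}$, pointwise bounds at every $y$ imply the weighted bounds. The $L^2$ versions follow in the same way from Step 1. This proves \eqref{lin} with rate $4\vartheta$, apart from the commutator. For the commutator, use
\[
\partial U(t,t')F-U(t,t')\partial F=\int_{t'}^tU(t,t'')\,(\partial_aM_a)|_{a=\Gamma(t'')}\,U(t'',t')F\,\dd t'',
\]
which gives the rate $3\vartheta$.

Passing from $U_\Gamma$ to $\bar U_\Gamma$ moves the center of the weight by $|\Gamma(t)-\Gamma(t')|\le2|s|r$. This costs a factor of at most $e^{2|s|\beta r}\le e^{\vartheta r}$, which leaves the rate $2\vartheta$.
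\end{proof}

\end{document}
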